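\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\x}{\mathbf{X}}
\newcommand{\w}{\mathbf{W}}
\newcommand{\lo}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Endomorphism algebras of $n$-term silting complexes]{The global dimensions of endomorphism algebras of $n$-term silting complexes}
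\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $d$ and $n$, we determine which global dimensions occur for endomorphism algebras of $n$-term silting complexes over algebras of global dimension at most $d$. For $d=1$ the optimal bound is $2n-1$. For $d,n\geq2$, the bound $7$ of Buan and Zhou at $d=n=2$ is the only bound there is: in all other cases every finite value occurs, and so does infinity. We also solve the problem over proper connective dg algebras of any given amplitude.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$. A complex $\p$ in $K^b(\proj A)$ is \emph{silting} \cite{kv} if $\Hom(\p,\p[i])=0$ for $i>0$ and $\p$ generates $K^b(\proj A)$ as a thick subcategory. We call it \emph{$n$-term} if it vanishes outside the degrees $-n+1,\dots,0$. Let $B=\End(\p)$. When $\p$ is the projective resolution of a classical tilting module, $\gld B$ exceeds $\gld A$ by at most one \cite[III.3.4]{ha}.

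Buan and Zhou \cite{bz} studied arbitrary 2-term silting complexes. They showed that $\gld B\leq3$ if $\gld A=1$, that $\gld B\leq7$ if $\gld A=2$, and that $\gld B$ can be infinite if $\gld A\geq3$. This leaves open what happens for longer complexes, and which finite values occur when there is no bound. Our first theorem answers both questions.

\begin{theorem}\label{Main1}
Fix $d,n\geq1$. Let $A$ range over the finite dimensional algebras with $\gld A\leq d$, and $\p$ over the $n$-term silting complexes over $A$. Then $\gld\End(\p)$ takes exactly the following values.
\begin{itemize}
\item[(a)] If $n=1$, the values $0,1,\dots,d$.
\item[(b)] If $d=1$, the values $0,1,\dots,2n-1$.
\item[(c)] If $d=n=2$, the values $0,1,\dots,7$.
\item[(d)] In all other cases, every non-negative integer and $\infty$.
\end{itemize}
\end{theorem}

Part (a) is trivial, and the upper bounds for $n=2$ are those of \cite{bz2,bz}. By part (d), the bound $7$ has no analogue even for 3-term complexes over algebras of global dimension two. Also, for 2-term complexes over algebras of global dimension three, there is no bound even if $\gld B$ is assumed to be finite.

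The algebra $B$ is the zeroth cohomology of the dg endomorphism algebra of $\p$, which is proper and connective. It is therefore natural to let $A$ be such a dg algebra as well. Its \emph{amplitude} $\amp A$ is the least $a\geq0$ with $H^i(A)=0$ for all $i<-a$; the remaining definitions are in Section~\ref{sec:back}. The problem still has a complete answer, of which Theorem~\ref{Main1} is the case $a=0$.

\begin{theorem}\label{Main2}
Fix $d,n\geq1$ and $a\geq0$. Let $A$ range over the proper connective dg algebras with $\gld A\leq d$ and $\amp A\leq a$, and $\p$ over the $n$-term silting complexes over $A$. Then the values of $\gld\End(\p)$ are exactly the $m\in\{0,1,2,\dots,\infty\}$ with $m\leq N(d,a,n)$, where
\[
N(d,a,n)=\begin{cases}
d&\text{if $a=0$ and $n=1$,}\\
2n-1&\text{if $d=1$,}\\
3a+2&\text{if $d=2$ and $n=1$,}\\
7&\text{if $(d,a,n)=(2,0,2)$ or $(3,1,1)$,}\\
\infty&\text{otherwise.}
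\end{cases}
\]
\end{theorem}

For $n=1$ this is a comparison of $\gld H^0(A)$ with $\gld A$. The bound at $(3,1,1)$ is modelled on the bound $7$ of \cite{bz} and implies it; we give a different and shorter proof. That $H^0(A)$ can have infinite global dimension for a smooth proper connective $A$ is known, see \cite[Section 6]{rs}, and it also follows from \cite[Section 5.3]{bz}.

Endomorphism algebras of $n$-term silting complexes over hereditary algebras were studied in \cite{allt} and \cite{dfp}. In \cite{allt} their indecomposable modules are divided into $n$ layers, and those in the first layer are shown to have projective dimension at most one. We obtain the bound $2n-1$ by following syzygies through these layers. The bound $3a+2$ rests on Lemma~\ref{lem:powers}, which is close to Golod's theorem \cite{go} that the homology of a Shafarevich complex over a free algebra is generated in degrees zero and one.

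Section~\ref{sec:back} fixes the notation, and Section~\ref{sec:pre} compares a dg algebra with its zeroth cohomology. The three upper bounds are proved in Sections~\ref{sec:1}, \ref{sec:2} and \ref{sec:3}. Section~\ref{sec:ex} contains the examples which realize all the values, and completes the proof.

\section{Background and notation}\label{sec:back}

Modules are right modules unless we say otherwise, and $\md R$ is the category of finite dimensional modules over an algebra $R$. We put $\pd 0=-\infty$. For subcategories $\mathcal X,\mathcal Y$ of a triangulated category, $\mathcal X\ast\mathcal Y$ consists of the objects $Z$ for which there is a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

All dg algebras $A$ are over $k$, and are \emph{proper} and \emph{connective}: $H^\ast(A)$ is finite dimensional and $H^i(A)=0$ for $i>0$. After truncating we may assume that $A^i=0$ for $i>0$, so that there is a surjection $A\to H^0(A)$. Let $\D=\D_{\rm fd}(A)$ be the full subcategory of the derived category $\D(A)$ formed by the dg modules with finite dimensional total cohomology. It carries the standard bounded $t$-structure $(\D^{\leq0},\D^{\geq0})$, with heart $\md H^0(A)$ \cite[Proposition 2.1]{ky}. As in \cite{mi,to,ko}, we put
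\[
\gld A=\sup\{p\mid\Hom_\D(X,Y[p])\neq0\text{ for some }X,Y\in\md H^0(A)\}.
\]
It is enough to consider simple $X$ and $Y$. If $\amp A=0$, then $A$ is quasi-isomorphic to $H^0(A)$ and this is the usual global dimension.

Let $\A=\add A$, and let $\per A$ be the thick subcategory generated by $A$. Silting complexes in $\per A$ are defined as in the introduction. A silting complex $\p$ is \emph{$n$-term} if it lies in $\A\ast\A[1]\ast\cdots\ast\A[n-1]$. Let $\Gamma=\RHom(\p,\p)$. This is a proper connective dg algebra with $H^0(\Gamma)=B=\End_\D(\p)$. By \cite{ke}, the functor $\RHom(\p,-)$ is an equivalence $\D(A)\to\D(\Gamma)$, and it restricts to an equivalence $\D\to\D_{\rm fd}(\Gamma)$. The standard $t$-structure for $\Gamma$ thus gives a bounded $t$-structure $(\D^{\leq0}(\p),\D^{\geq0}(\p))$ on $\D$, with heart
\[
\C(\p)=\{\x\in\D\mid\Hom_\D(\p,\x[i])=0\text{ for }i\neq0\}\simeq\md B.
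\]
The following estimates are standard; compare \cite[Lemma 3.2]{llz}.

\begin{lemma}\label{lem:basic}
Let $\p$ be an $n$-term silting complex over $A$. Then the following hold.
\begin{itemize}
\item[(a)] The objects of $\C(\p)$ have cohomology only in the degrees $-n+1,\dots,0$.
\item[(b)] $\gld\Gamma\leq\gld A+n-1$ and $\amp\Gamma\leq\amp A+n-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex $\p$ is an iterated extension of objects of $\A[j]$ with $0\leq j\leq n-1$. Hence $\D^{\leq-n}\subset\D^{\leq-1}(\p)$ and $\D^{\geq1}\subset\D^{\geq1}(\p)$. Passing to orthogonal subcategories, we get $\D^{\geq0}(\p)\subset\D^{\geq-n+1}$ and $\D^{\leq0}(\p)\subset\D^{\leq0}$, which proves (a).

Let $0\leq i,j\leq n-1$ and $X,Y\in\md H^0(A)$. Then $\Hom_\D(X[i],Y[j+p])=0$ for $p>\gld A+n-1$, and $\Hom_\D(A[i],A[j-q])=H^{j-i-q}(A)=0$ for $q>\amp A+n-1$. Together with (a), this gives (b).
\end{proof}

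We write $\V(d,a,n)$ for the set of values considered in Theorem~\ref{Main2}. It increases with each of $d$, $a$ and $n$. A 1-term silting complex has the same additive closure as $A$, so $\V(d,a,1)$ is the set of values of $\gld H^0(A)$. Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:incl}
\V(d,a,n)\subset\V(d+n-1,\,a+n-1,\,1).
\end{equation}

\section{Preliminaries}\label{sec:pre}

Let $\Gamma$ be a dg algebra of finite global dimension $g$. Put $B=H^0(\Gamma)$, and consider the $B$-bimodules $M_q=H^{-q}(\Gamma)$ and $M=M_1$. For $X\in\md B$ and a finite dimensional left $B$-module $W$, let
\[
\Tor^\Gamma_p(X,W)=H^{-p}(X\lo_\Gamma W).
\]
This space is dual to $\Hom_{\D(\Gamma)}(X,\Hom_k(W,k)[p])$, and so
\begin{equation}\label{eq:van}
\Tor^\Gamma_p(X,W)=0\quad\text{unless }0\leq p\leq g.
\end{equation}
Let $I$ be the kernel of $\Gamma\to B$. It is a dg ideal with $H^i(I)=H^i(\Gamma)$ for $i<0$, and with no other cohomology.

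\begin{lemma}\label{lem:comp}
For $X,Z\in\md B$ and $W$ as above, the following hold.
\begin{itemize}
\item[(a)] There is a triangle $K\to X\lo_\Gamma B\to X\to K[1]$ in $\D(B)$, with $H^i(K)=0$ for $i>-2$ and $H^{-2}(K)\cong X\otimes_BM$.
\item[(b)] The map $\Tor_p^\Gamma(X,W)\to\Tor_p^B(X,W)$ is bijective for $p\leq1$ and surjective for $p=2$.
\item[(c)] The map $\Ext^2_B(X,Z)\to\Hom_{\D(\Gamma)}(X,Z[2])$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
In $\D(\Gamma)$ there is a triangle
\begin{equation}\label{eq:tri}
X\lo_\Gamma I\to X\to X\lo_\Gamma B\to(X\lo_\Gamma I)[1].
\end{equation}
Its first term has cohomology in degrees $\leq-1$, and its cohomology in degree $-1$ is $X\otimes_BM$. So the cohomology $B$-modules of $X\lo_\Gamma B$ in degrees $0,-1,-2$ are $X$, $0$ and $X\otimes_BM$. Truncation in $\D(B)$ gives (a). For (b) and (c), apply $-\lo_BW$ and $\Hom_{\D(B)}(-,Z[2])$ to the triangle in (a), and use
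\[
(X\lo_\Gamma B)\lo_BW\cong X\lo_\Gamma W,\qquad
\Hom_{\D(B)}(X\lo_\Gamma B,Z[p])\cong\Hom_{\D(\Gamma)}(X,Z[p]).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
Let $X\in\md B$ satisfy $\Tor_p^\Gamma(X,B)=0$ for all $p\geq3$. Then
\[
\pd X_B\leq\max\{g,\ 3+\pd(X\otimes_BM)_B\}.
\]
\end{lemma}

\begin{proof}
By assumption, $K\cong(X\otimes_BM)[2]$ in Lemma~\ref{lem:comp}(a). For $Z\in\md B$ we obtain exact sequences
\[
\Ext_B^{p-3}(X\otimes_BM,Z)\to\Ext^p_B(X,Z)\to\Hom_{\D(\Gamma)}(X,Z[p]).
\]
The outer terms vanish when $p$ exceeds the stated maximum.
\end{proof}

\section{The hereditary case}\label{sec:1}

In this section $\gld A\leq1$, and $\p$ is an $n$-term silting complex over $A$. We identify $\md B$ with $\C(\p)$. The connecting maps of the truncation triangles in $\D$ vanish, so every object of $\D$ is the direct sum of its shifted cohomology modules. By Lemma~\ref{lem:basic}(a), an indecomposable $\x\in\C(\p)$ is of the form $X[\ell]$, with $X\in\md H^0(A)$ and $0\leq\ell\leq n-1$. We call $\ell$ the \emph{level} of $\x$. Let $\Omega$ denote minimal syzygies in $\C(\p)$.

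\begin{lemma}\label{lem:level}
If $\x\in\C(\p)$ is indecomposable of level $\ell$, then each indecomposable summand $\mathbf Y$ of $\Omega^2\x$ has level at most $\ell-1$.
\end{lemma}

\begin{proof}
Let $Q$ be the projective cover of $\Omega\x$. The projection $\Omega^2\x\to\mathbf Y$ does not extend to $Q$, since otherwise $\mathbf Y$ would be a summand of $Q$ contained in $\rad Q$. Thus $\Ext_B^2(\x,\mathbf Y)\neq0$, and $\Hom_\D(\x,\mathbf Y[2])\neq0$ by Lemma~\ref{lem:comp}(c). If $\mathbf Y$ has level $\ell'$, then $\gld A\leq1$ forces $\ell'+2-\ell\leq1$.
\end{proof}

\begin{theorem}\label{thm:1}
If $\gld A\leq1$ and $\p$ is an $n$-term silting complex, then $\gld\End_\D(\p)\leq2n-1$.
\end{theorem}

\begin{proof}
Let $\x\in\C(\p)$ be indecomposable of level $\ell$. Levels are non-negative, so $\Omega^{2\ell+2}\x=0$ by Lemma~\ref{lem:level}. Hence $\x$ has projective dimension at most $2\ell+1\leq2n-1$.
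\end{proof}

\section{The case of global dimension 2}\label{sec:2}

We keep the notation of Section~\ref{sec:pre} and assume that $\gld\Gamma\leq2$. Tensor powers of $M$ are taken over $B$.

\begin{lemma}\label{lem:powers}
For $X\in\md B$ and $q\geq0$, the vector spaces $X\otimes_BM_q$ and $X\otimes_BM^{\otimes q}$ are isomorphic. In particular, $\amp\Gamma\leq a$ if and only if $M^{\otimes(a+1)}=0$.
\end{lemma}

\begin{proof}
Filter the left dg module $\Gamma$ by its truncations. Since $X\lo_\Gamma\Gamma\cong X$, we get a convergent spectral sequence
\[
E^2_{p,q}=\Tor_p^\Gamma(X,M_q)\ \Longrightarrow\ H^{-p-q}(X),
\]
whose abutment vanishes for $p+q>0$. By \eqref{eq:van}, it is concentrated in the columns $p=0,1,2$. So the only differentials are $E^2_{2,q}\to E^2_{0,q+1}$, and for all $q\geq0$ we have
\[
\Tor_1^\Gamma(X,M_q)=0,\qquad\Tor_2^\Gamma(X,M_q)\cong X\otimes_BM_{q+1}.
\]
The first equality holds for every $X$, so $M_q$ is a flat left $B$-module by Lemma~\ref{lem:comp}(b). Using this and Lemma~\ref{lem:comp}(a), we find
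\[
X\otimes_BM_{q+1}\cong H^{-2}\big((X\lo_\Gamma B)\lo_BM_q\big)\cong(X\otimes_BM)\otimes_BM_q.
\]
The first claim follows by induction on $q$. For the second, take $X=B$.
\end{proof}

\begin{theorem}\label{thm:2}
If $\gld\Gamma\leq2$ and $\amp\Gamma\leq a$, then $\gld H^0(\Gamma)\leq3a+2$.
\end{theorem}

\begin{proof}
By \eqref{eq:van}, Lemma~\ref{lem:step} applies to every $X\in\md B$. Induction on $j\geq0$ shows that $X\otimes_BM^{\otimes(j+1)}=0$ implies $\pd X_B\leq3j+2$. By Lemma~\ref{lem:powers}, we may take $j=a$ for every $X$.
\end{proof}

\section{The case of global dimension 3}\label{sec:3}

Now assume that $\gld\Gamma\leq3$ and $\amp\Gamma\leq1$. Then $I$ is quasi-isomorphic to $M[1]$ as a dg bimodule. The triangle \eqref{eq:tri} and its analogue for left modules give, for all $p\geq0$,
\begin{equation}\label{eq:shift}
\Tor_p^\Gamma(X,M)\cong\Tor_{p+2}^\Gamma(X,B),\qquad
\Tor_p^\Gamma(M,W)\cong\Tor_{p+2}^\Gamma(B,W).
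\end{equation}

\begin{lemma}\label{lem:square}
The left $B$-module $M$ has projective dimension at most one, and $M\lo_BM=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:van} and \eqref{eq:shift}, both $\Tor_p^\Gamma(X,M)$ and $\Tor_p^\Gamma(M,W)$ vanish for $p\geq2$. Lemma~\ref{lem:comp}(b) then gives $\Tor_2^B(X,M)=0$ for all $X\in\md B$, which is the first claim. Taking $X=M$ and $W=B$, we see that
\[
\Tor_p^\Gamma(M,M)\cong\Tor_{p+2}^\Gamma(M,B)=0\quad\text{for all }p\geq0.
\]
Hence $\Tor^B_p(M,M)=0$ for $p=0,1$ by Lemma~\ref{lem:comp}(b), and for $p\geq2$ by the first claim.
\end{proof}

\begin{theorem}\label{thm:3}
If $\gld\Gamma\leq3$ and $\amp\Gamma\leq1$, then $\gld H^0(\Gamma)\leq7$.
\end{theorem}

\begin{proof}
Let $X$ be the first syzygy of some $Z\in\md B$, and put $Y=X\otimes_BM$. By Lemma~\ref{lem:square} we have $\Tor_p^B(X,M)=0$ for $p\geq1$. So $Y\cong X\lo_BM$, and
\[
Y\lo_BM\cong X\lo_B(M\lo_BM)=0.
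\]
For $U=X$ and for $U=Y$, it follows from \eqref{eq:shift} and Lemma~\ref{lem:comp}(b) that
\[
\Tor_3^\Gamma(U,B)\cong\Tor_1^\Gamma(U,M)\cong\Tor_1^B(U,M)=0.
\]
By \eqref{eq:van}, Lemma~\ref{lem:step} therefore applies to both modules. Since $Y\otimes_BM=0$, it gives $\pd Y_B\leq3$, and then $\pd X_B\leq6$. Thus $\pd Z_B\leq7$.
\end{proof}

\section{Examples}\label{sec:ex}

For an algebra given by a quiver with relations, $P_i=e_iA$ is spanned by the paths starting at $i$, and $S_i$ is its simple top. We write $[i,j,\dots]$ for the uniserial module with these composition factors, listed from the top. A path from $i$ to $j$ induces a map $P_j\to P_i$. We denote its cone by $(P_j\to P_i)$; the path will always be unique. For $N\in\md H^0(A)$ and $N_i=Ne_i$,
\begin{equation}\label{eq:rhom}
\RHom\big((P_j\to P_i),N\big)\ \text{ is the complex }\ N_i\to N_j\ \text{ in degrees }0,1.
\end{equation}
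This includes $P_i=(0\to P_i)$ and $P_j[1]=(P_j\to0)$. If $\w$ is a complex and $\RHom(\x,H^j(\w))=0$ for all $j\neq i$, then $\RHom(\x,\w)\cong\RHom(\x,H^i(\w))[-i]$. These two facts suffice for all the tables below.

We shall also \emph{delete} vertices, one source or sink at a time. This means passing to $eAe$, where $e$ is the idempotent of the remaining vertices. Morphism spaces between complexes involving only the remaining vertices do not change. The projective resolutions of the remaining simples are obtained by omitting the deleted projectives, so the global dimension does not increase.

Let $R_m$ be the path algebra of the quiver $0\to1\to\cdots\to m$ modulo the square of its radical. It has global dimension $m$. We say that objects $\x_0,\dots,\x_m$ form a \emph{chain} if $\Hom(\x_i,\x_j)$ is one-dimensional for $j-i\in\{0,1\}$, and zero otherwise. Their direct sum then has endomorphism algebra $R_m$.

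\subsection{First example}\label{ex:1}

We show that $\V(1,0,n)$ contains $0,1,\dots,2n-1$. Let $A$ be the path algebra of the quiver
\[
\begin{array}{ccccccccc}
u_n&\to&u_{n-1}&\to&\cdots&\to&u_1&\to&u_0\\
&&\downarrow&&&&\downarrow\\
&&v_{n-1}&&&&v_1
\end{array}
\]
and write $v_0=u_0$. Consider the simple projectives $V_j=P_{v_j}$ for $0\leq j<n$, the modules $C_j=P_{u_j}/P_{v_j}$ for $1\leq j<n$, and $C_n=P_{u_n}$. By \eqref{eq:rhom}, the non-zero $\Hom$ and $\Ext^1$ spaces between these modules are their endomorphism rings and
\[
\Hom_A(V_i,C_j)\quad(i<j),\qquad\Ext^1_A(C_j,V_j)\quad(1\leq j<n),
\]
and each of them is one-dimensional. It follows that
\[
\p=\bigoplus_{j=0}^{n-1}(V_j\oplus C_{j+1})[j]
\]
has no positive self-extensions, and that
\[
V_0,\ C_1,\ V_1[1],\ C_2[1],\ \dots,\ V_{n-1}[n-1],\ C_n[n-1]
\]
is a chain. Clearly $\p$ generates $\per A$, and it is $n$-term because $V_{n-1}$ and $C_n$ are projective. So $\p$ is an $n$-term silting complex with $\End(\p)\cong R_{2n-1}$. Deleting $u_n$ and the last summand gives $R_{2n-2}$. The smaller values come from smaller $n$.

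\subsection{Second example}\label{ex:2}

We show that $\V(2,a,1)$ contains each $m\leq3a+2$. Let $\Gamma$ be the graded path algebra with vertices $0,\dots,m$, arrows $x_i\colon i\to i+1$ of degree $0$, and arrows $r_i\colon i\to i+2$ of degree $-1$. Give it the differential with $\partial x_i=0$ and $\partial r_i=x_ix_{i+1}$. Then $\Gamma$ is finite dimensional and $B=H^0(\Gamma)=R_m$.

Read $P_j$ and $S_j$ as zero for $j>m$. The kernel $x_i\Gamma\oplus r_i\Gamma$ of $P_i\to S_i$ is the cone $(P_{i+2}\to P_{i+1})$. Hence $\gld\Gamma\leq2$, and $S_i\lo_\Gamma B$ is the complex $e_{i+2}B\to e_{i+1}B\to e_iB$. Its cohomology in degree $-2$ is $S_{i+3}$, so $S_i\otimes_BM\cong S_{i+3}$ by Lemma~\ref{lem:comp}(a). As $m<3(a+1)$, we get $S_i\otimes_BM^{\otimes(a+1)}=0$ for all $i$. Thus $M^{\otimes(a+1)}=0$, and $\amp\Gamma\leq a$ by Lemma~\ref{lem:powers}.

\subsection{Third example}\label{ex:3}

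This example is taken from \cite[Section 5.2]{bz}. Let $A$ be given by the quiver
\[
1\xrightarrow{a_1}2\xrightarrow{a_2}3\xrightarrow{a_3}4
\underset{a_5}{\overset{a_4}{\rightrightarrows}}5\xrightarrow{a_6}6\xrightarrow{a_7}7\xrightarrow{a_8}8
\]
with the relations $a_1a_2$, $a_3a_4a_6$ and $a_7a_8$. It is shown there that $\gld A=2$, and that the direct sum of
\[
P_8,\ P_7,\ P_5,\ (P_6\to P_5),\ (P_4\to P_3),\ P_4[1],\ P_2[1],\ P_1[1]
\]
is a 2-term silting complex with endomorphism algebra $R_7$. By \eqref{eq:rhom}, the summands form a chain in the order displayed. Delete the vertices $1$, $2$ and $8$ in turn, each with the one summand involving it. This gives 2-term silting complexes with endomorphism algebras $R_6$, $R_5$ and $R_4$. Together with \ref{ex:1}, we see that $\V(2,0,2)$ contains $0,1,\dots,7$.

\subsection{Fourth example}\label{ex:4}

We show that $\V(3,0,2)$ and $\V(2,0,3)$ contain every value. Let $t$ run either through $\mathbb Z/2$ (the \emph{cyclic} case), or through $\{1,\dots,r\}$ with $r\geq2$ (the \emph{linear} case). Let $A$ have vertices $1_t,\dots,5_t$, which we call block $t$, and arrows
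\[
5_t\to4_t\to3_t\to2_t\to1_t,\qquad2_t\to5_{t-1}.
\]
The relations are the paths $5_t\to4_t\to3_t$ and $2_t\to5_{t-1}\to4_{t-1}$. We suppress the index $t$, and mark whatever belongs to block $t-1$ by a superscript $-$. In the linear case, everything referring to block $0$ is omitted.

We have $P_1=S_1$, $\rad P_2=S_1\oplus S_5^-$, $\rad P_3=P_2$, $\rad P_4=P_3$ and $P_5=[5,4]$. So $S_3$ and $S_4$ have projective dimension one, $S_5$ has projective dimension two, and $S_2$ has the resolution
\begin{equation}\label{eq:res}
0\to P_3^-\to P_4^-\to P_1\oplus P_5^-\to P_2\to S_2\to0.
\end{equation}
In particular $\gld A\leq3$. Let $\p$ be the direct sum, over all blocks, of
\[
\x_1=(P_1\to P_2),\quad\x_2=(P_1\to P_3),\quad\x_3=P_1[1],\quad\x_4=(P_4\to P_5),\quad\x_5=P_4[1].
\]
Here $\x_1\cong[2,5^-]$ and $\x_2\cong[3,2,5^-]$ are modules, while $H^0(\x_4)=S_5$ and $H^{-1}(\x_4)=P_3$.

The table below is computed from \eqref{eq:rhom}. An entry $p$ in row $\w$ and column $\x$ means that $\RHom(\x,\w)\cong k[-p]$. For a dot, and for every summand $\x$ without a column, $\RHom(\x,\w)=0$.
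\[
\begin{array}{c|cccccc}
&\x_4^-&\x_1&\x_2&\x_3&\x_4&\x_5\\\hline
\x_1&0&0&\cdot&\cdot&\cdot&\cdot\\
\x_2&0&0&0&\cdot&\cdot&\cdot\\
\x_3&\cdot&0&0&0&\cdot&\cdot\\
\x_4&-1&\cdot&\cdot&0&0&\cdot\\
\x_5&-1&\cdot&\cdot&0&0&0
\end{array}
\]
No entry is positive and $\p$ generates $\per A$, so $\p$ is a 2-term silting complex.

Let $Q_i=\Hom(\p,\x_i)$ be the indecomposable projective $B$-modules, and $L_i$ their tops. The composite $\x_4^-\to\x_1\to\x_2$ is non-zero because $\x_1\to\x_2$ is an injection of modules. The composites $\x_1\to\x_2\to\x_3$ and $\x_3\to\x_4\to\x_5$ are given in degree $-1$ by the identity of $P_1$ and the inclusion $P_1\to P_4$, and they are not null-homotopic. The table therefore gives
\[
Q_1=[1,4^-],\quad Q_2=[2,1,4^-],\quad Q_3=[3,2,1],\quad Q_4=[4,3],\quad Q_5=[5,4,3].
\]
Consequently $L_2$ and $L_5$ have projective dimension one, and
\[
\Omega L_1=L_4^-,\qquad\Omega L_4=L_3,\qquad\Omega^2L_4=[2,1],\qquad\Omega^3L_4=L_4^-.
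\]
In the cyclic case this shows that $\gld B=\infty$. In the linear case, $L_4$ has projective dimension $3t-1$ in block $t$, and $\gld B=3r-1$.

There are two variants of the linear case. In each we delete three vertices and the three summands involving them. The remaining summands still generate, so they form a 2-term silting complex.
\begin{itemize}
\item[-] Delete $5_r,4_r,3_r$. In block $r$ only $Q_1=[1,4^-]$ and $Q_3=[3,1]$ remain. There $\Omega^2L_3=L_4^-$, so $\gld B=3r-2$.
\item[-] Delete $1_1,2_1,3_1$. In block $1$ the module $L_4$ becomes projective, so $\gld B=3r-3$.
\end{itemize}
We have obtained every value $m\geq3$, including $\infty$, in $\V(3,0,2)$. The smaller ones come from \ref{ex:1}.

Next we realize the same algebras $B$ over algebras of global dimension at most two. Let $A$ be any of the algebras above, including the variants. Let $T$ be obtained from $A_A$ by replacing each summand $P_3$ by $S_4\cong(P_3\to P_4)$. Then $\pd T\leq1$, and $T$ generates $\per A$. The class $\T=\{N\mid\Ext^1_A(T,N)=0\}$ consists of the modules for which $N_4\to N_3$ is surjective in every block. It contains $T$, so $T$ is a tilting module. The class $\F=\{N\mid\Hom_A(T,N)=0\}$ consists of the direct sums of simples $S_3$. The objects of $\C(T)$ are the complexes in $\F[1]\ast\T$, see \cite[Proposition 1.1(d)]{bz}.

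Let $p\geq3$. By \eqref{eq:res}, $\Ext^3_A(S_2,N)$ is the cokernel of $N_4^-\to N_3^-$. Hence the modules in $\T$ have injective dimension at most two, and $\Hom_\D(\T,\T[p])=0$. We have $\Hom_\D(\T,\F[1+p])=0$ because $\gld A\leq3$. Finally, the modules in $\F$ have projective dimension at most one, so $\Hom_\D(\F[1],\T[p])=0=\Hom_\D(\F[1],\F[1+p])$. Thus $A'=\End_A(T)$ has global dimension at most two.

Since $\A\subset\add T[-1]\ast\add T$ and $\add T\ast\add T=\add T$, we have
\[
\p[1]\in\A[1]\ast\A[2]\subset\add T\ast\add T[1]\ast\add T[2].
\]
So the equivalence $\RHom(T,-)$ sends $\p[1]$ to a 3-term silting complex over $A'$ with endomorphism algebra $B$. Hence $\V(2,0,3)$ also contains every value.

\subsection{Fifth example}\label{ex:5}

We show that $\V(2,1,2)$ contains every value. The index $t$ and the conventions for blocks and tables are as in \ref{ex:4}. Let $A$ be the graded algebra, with zero differential, having vertices $1_t,\dots,4_t$ and arrows
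\[
4_t\to3_t\to2_t\to1_t\ \text{ of degree }0,\qquad1_t\to4_{t-1}\ \text{ of degree }-1.
\]
The relations are the paths $4_t\to3_t\to2_t\to1_t$. Then $P_4=[4,3,2]$ is concentrated in degree $0$. For $i\leq3$, the dg module $P_i$ has $H^0(P_i)=[i,\dots,1]$ and $H^{-1}(P_i)=P_4^-$, and no other cohomology. So $\amp A\leq1$.

The simples $S_1$, $S_2$, $S_3$ and $S_4$ are, respectively, the cones of the maps
\[
P_4^-[1]\to P_1,\qquad P_1\to P_2,\qquad P_2\to P_3,\qquad(P_1\to P_3)\cong[3,2]\to P_4.
\]
They all lie in $\A\ast\A[1]\ast\A[2]$, and so $\gld A\leq2$. Let $\p$ be the direct sum, over all blocks, of
\[
\x_1=P_2,\qquad\x_2=(P_1\to P_2),\qquad\x_3=(P_3\to P_4),\qquad\x_4=P_3[1].
\]
Here $\x_2\cong S_2$, and the cohomology of $\x_3$ in degrees $0,-1,-2$ is $S_4$, $S_1$ and $P_4^-$. From \eqref{eq:rhom} we obtain the following table.
\[
\begin{array}{c|cccccccc}
&\x_1^-&\x_2^-&\x_3^-&\x_4^-&\x_1&\x_2&\x_3&\x_4\\\hline
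\x_1&-1&-1&\cdot&0&0&\cdot&\cdot&\cdot\\
\x_2&\cdot&\cdot&\cdot&\cdot&0&0&\cdot&\cdot\\
\x_3&-2&-2&\cdot&-1&\cdot&0&0&\cdot\\
\x_4&-2&-2&\cdot&-1&-1&\cdot&0&0
\end{array}
\]
Again no entry is positive and $\p$ generates $\per A$, so $\p$ is a 2-term silting complex. In the cyclic case, $B$ is the path algebra of an oriented 8-cycle modulo the square of its radical, and $\gld B=\infty$. In the linear case the summands form a chain, and $B\cong R_{4r-1}$.

The linear case can be shortened at either end.
\begin{itemize}
\item[-] Delete $1_1,2_1$, and the summands $\x_1,\x_2$ of block $1$. The chain loses two terms.
\item[-] Delete $4_r,3_r,2_r$, and replace the four summands of block $r$ by $P_1=P_{1_r}$. For a summand $\x$ of an earlier block we have $\RHom(P_1,\x)=0$. Also $\RHom(\x,P_1)\cong\RHom(\x,\x_1)$, because $\RHom(\x,\x_2)=0$; here $\x_1,\x_2$ belong to block $r$. So we again have a silting complex whose summands form a chain, now with three terms fewer.
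\end{itemize}
Applying neither, one or both operations, we obtain the global dimensions $4r-1$, $4r-3$, $4r-4$ and $4r-6$ for all $r\geq2$. These include every integer $m\geq4$, and the smaller ones come from \ref{ex:1}.

\subsection{Proof of the main theorems}

It suffices to prove Theorem~\ref{Main2}. If $a=0$ and $n=1$, then $B$ is Morita equivalent to $A$, and the algebras $R_m$ with $m\leq d$ give all the values. The case $d=1$ follows from Theorem~\ref{thm:1} and \ref{ex:1}. The case $d=2$, $n=1$ follows from Theorem~\ref{thm:2} and \ref{ex:2}. By \ref{ex:3}, \eqref{eq:incl} and Theorem~\ref{thm:3},
\[
\{0,\dots,7\}\subset\V(2,0,2)\subset\V(3,1,1)\subset\{0,\dots,7\}.
\]

Each remaining triple $(d,a,n)$ is, coordinate by coordinate, at least one of
\[
(3,0,2),\quad(2,0,3),\quad(2,1,2),\quad(4,1,1),\quad(3,2,1).
\]
For the first three, every value occurs by \ref{ex:4} and \ref{ex:5}. The same holds for the last two, since \eqref{eq:incl} gives $\V(3,0,2)\subset\V(4,1,1)$ and $\V(2,1,2)\subset\V(3,2,1)$. \qed

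\medskip

Replacing $A$ by $A\times R_d$ and $\p$ by $\p\oplus R_d$ shows that each value $m\geq d$ in the two theorems is attained with $\gld A$ equal to $d$.

\begin{thebibliography}{99}

\bibitem{allt} L.~Angeleri H\"ugel, M.~Lanzilotta, J.~Liu and S.~Trepode, \emph{Endomorphism algebras of silting complexes}, arXiv:2411.02765.

\bibitem{bz2} A.~B.~Buan and Y.~Zhou, \emph{Silted algebras}, Adv. Math. 303 (2016), 859--887.

\bibitem{bz} A.~B.~Buan and Y.~Zhou, \emph{Endomorphism algebras of 2-term silting complexes}, arXiv:1605.09255.

\bibitem{dfp} W.~Dai, C.~Fu and L.~Peng, \emph{On endomorphism algebras of silting complexes over hereditary abelian categories}, arXiv:2602.17197.

\bibitem{go} E.~S.~Golod, \emph{On the homology algebra of a Shafarevich complex over free algebras}, Fundam. Prikl. Mat. 5 (1999), 97--100.

\bibitem{ha} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

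\bibitem{ky} M.~Kalck and D.~Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016), 973--1021.

\bibitem{ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem{kv} B.~Keller and D.~Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A 40 (1988), 239--253.

\bibitem{ko} P.~Kostas, \emph{Global dimension of dg algebras via compact silting objects}, arXiv:2604.13698.

\bibitem{llz} C.~Liu, J.~Liu and Y.~Zhou, \emph{Quasi-$d$-tilted differential graded algebras}, arXiv:2612.20572.

\bibitem{mi} H.~Minamoto, \emph{Resolutions and homological dimensions of DG-modules}, arXiv:1802.01994.

\bibitem{rs} T.~Raedschelders and G.~Stevenson, \emph{Proper connective differential graded algebras and their geometric realizations}, arXiv:1903.02849.

\bibitem{to} R.~Tomonaga, \emph{On silting mutations preserving global dimension}, arXiv:2510.26206.

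\end{thebibliography}

\end{document}
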